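\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathsf B}
\newcommand{\D}{\mathcal D}
\newcommand{\al}{\underline\alpha}

\begin{document}
\title{Size Control of Autocorrelation Robust Tests\\ Under Stationarity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every design, the threshold above which the size of an autocorrelation robust test can be controlled when the errors are only known to be strictly stationary. For generic $n\times k$ designs it equals $1/(n-k)$. For Gaussian errors we give a necessary and sufficient condition for size control. In a benchmark regression, the critical value needed by the Newey--West statistic has exact order $\log n$, with or without Gaussianity.
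\end{abstract}

\section{Introduction}

Regression coefficients are commonly tested by Wald statistics built on the long-run variance estimators of Newey and West (1987) and Andrews (1991). Preinerstorfer and P\"otscher (2016) showed that such tests can have size one, sometimes for every critical value. P\"otscher and Preinerstorfer (2018), henceforth PP, asked when this can be avoided. Their Theorem 3.2 gives a condition on the design under which every significance level can be guaranteed, uniformly over all stationary \emph{Gaussian} errors. Their Theorem 3.9 shows that the condition holds generically. P\"otscher and Preinerstorfer (2019) proved it necessary for those designs for which the variance estimator is singular only on the span of the regressors. Under heteroskedasticity, and for a single restriction, P\"otscher and Preinerstorfer (2026) obtained a condition that is necessary and sufficient without that proviso.

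Appendix E of PP extends size control to errors of the form $\Sigma^{1/2}\mathbf z$, where the direction of $\mathbf z$ has, up to a rotation, a density with a known integrable envelope. The critical value then depends on the envelope. Stationarity supplies no such envelope, even together with moment and mixing conditions.

In this paper the errors may follow \emph{any} strictly stationary process. With $n$ observations and $k$ nonrandom regressors, we find the following.
\begin{enumerate}
\item For every design there is a threshold $\al$, defined by rank conditions, such that size can be controlled at every level above $\al$ and at no level below it. It does not depend on the kernel or the bandwidth.
\item For generic designs, possibly with an intercept, polynomial trends or cycles among the untested regressors, $\al=1/(n-k)$. For these designs no test that detects large signals has smaller size.
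\item In the Gaussian model, for every design, size control is possible if and only if a certain finite subset of the Riemann sphere misses the unit circle. This turns the existence statement in Theorem 3.2 of PP into an equivalence.
\item For the Newey--West test of a slope, conditionally on an i.i.d.\ Gaussian regressor, a critical value of order $\log n$ is valid under all stationary errors. This order is already needed under Gaussian errors.
\end{enumerate}

Distribution-free tests in fixed-design regression are known under the stronger assumption of exchangeability. The cyclic permutation test of Lei and Bickel (2021) is a specially constructed test, and requires $n/k$ to be at least of order $1/\alpha$. We keep the classical statistic and need $n-k>1/\alpha$. Ding et al.\ (2026) justify conventional critical values asymptotically through the randomness of the regressor; our statements hold conditionally on the regressors. Our starting point is that the largest probability of an event over stationary laws equals its largest frequency along a deterministic sequence. This principle is standard in ergodic optimization (Jenkinson, 2019), and the work lies in evaluating the frequency.

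Section 2 fixes the setting and Section 3 presents the results. The proofs are in Appendices A--C.

\section{Framework}

Let $\mathbf Y=X\beta+\U$, where $X$ is a nonrandom $n\times k$ matrix of rank $k$ and $1\le k<n$. Put $d=n-k$. We test $R\beta=r$, where $R$ is $q\times k$ of rank $q\ge1$. Let $A=R(X'X)^{-1}X'$, let $\Pi$ be the orthogonal projection onto $\spn(X)^\perp$, and let $\hat u(y)=\Pi y$. The statistic studied by PP is
\[
T_w(y)=(Ay-r)'\hat\Omega(y)^{-1}(Ay-r),\qquad
\hat\Omega(y)=A\diag(\hat u(y))\,\mathcal W\diag(\hat u(y))A',
\]
with $T_w=0$ on $\B=\{y:\det\hat\Omega(y)=0\}$. Always $\spn(X)\subseteq\B$. We maintain their two assumptions, the second in an equivalent form.

\begin{assumption}
The weight matrix $\mathcal W$ is nonrandom, symmetric, Toeplitz and positive definite, with unit diagonal.
\end{assumption}
\begin{assumption}
$\B\ne\R^n$. Hence $\B$ is a closed Lebesgue null set.
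\end{assumption}

Under the null hypothesis $T_w(\mathbf Y)=T(\U)$, where $T$ denotes the statistic for $r=0$. For a family $\mathfrak P$ of laws of $\U$, put
\[
\size_{\mathfrak P}(C)=\sup_{P\in\mathfrak P}P(T\ge C).
\]
We call $T_w$ \emph{size controllable over $\mathfrak P$ at level $\alpha$} if $\size_{\mathfrak P}(C)\le\alpha$ for some real $C$. We use three families:
\begin{itemize}
\item $\mathfrak S$ consists of the laws of $n$ consecutive terms of a strictly stationary process.
\item $\mathfrak S_0\subset\mathfrak S$ comes from the processes that have mean zero, moments of all orders and smooth positive joint densities, and are geometrically strongly mixing.
\item $\mathfrak G\subset\mathfrak S$ is the model of PP. It consists of the laws $N(0,\Sigma)$ with $\Sigma$ positive definite and Toeplitz.
\end{itemize}

For a real sequence $u=(u_t)_{t\ge1}$ and an integer $s\ge0$, the vector $u^{(s)}=(u_{s+1},\dots,u_{s+n})'$ is the \emph{window at $s$}. The first and the last $o$ rows of $X$ are denoted by $X_{(o)}$ and $X^{(o)}$. We write $e_t$ for the standard basis vectors, $e_+$ for the vector of ones, and $\iota$ for the imaginary unit.

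\section{Size control in regression models with strictly stationary errors}

A nonzero vector in $\spn(A')$ is \emph{elementary} if its support is minimal among such vectors. Its support determines it up to scale. Let $\mathcal E$ be a finite set with one elementary vector for each minimal support; for $q=1$ we may take $\mathcal E=\{A'\}$. For $v\in\mathcal E$ put
\[
\D(v)=\spn\{\Pi e_t:v_t\ne0\}.
\]
Since $\D(v)^\perp\subseteq\B$, this space is nonzero. It equals $\spn(X)^\perp$ when $\B=\spn(X)$. We identify $a\in\R^n$ with the polynomial $a(z)=\sum_ta_tz^{t-1}$.

\subsection{Results for a given design}

\begin{definition}
A finite set of nonnegative integers is \emph{admissible} if there are an enumeration $s_1,\dots,s_m$ of it and $v_1,\dots,v_m\in\mathcal E$ such that
\begin{equation}\label{adm}
z^{s_j}v_j\notin z^{s_1}\D(v_1)+\dots+z^{s_j}\D(v_j)\qquad\text{for }j=1,\dots,m.
\end{equation}
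Let $m_N$ be the largest cardinality of an admissible subset of $\{0,\dots,N-1\}$, and let
\[
\al=\inf_{N\ge1}m_N/N.
\]
\end{definition}

Each $m_N$ is determined by finitely many ranks, which involve only $X$ and $R$.

\begin{theorem}\label{main}
Under Assumptions 1 and 2 the following hold.
\begin{enumerate}
\item For every $N$, $T_w$ is size controllable over $\mathfrak S$ at level $m_N/N$. In particular, this is so at every level $\alpha>\al$.
\item For every real $C$ we have $\size_{\mathfrak S}(C)\ge\size_{\mathfrak S_0}(C)\ge\al$.
\item Always $\al\ge1/n$. If $X_{(k)}$ or $X^{(k)}$ is nonsingular, then $\al\ge1/(n-k)$.
\end{enumerate}
\end{theorem}

By Part 2, qualitative moment, smoothness and mixing assumptions do not lower the threshold. The next condition is easy to check; at the $5\%$ level it amounts to nineteen rank comparisons.

\begin{corollary}\label{overlap}
Let $\B=\spn(X)$ and $2\le H\le n$. Suppose that, for $h=1,\dots,H-1$,
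\begin{equation}\label{ov}
X^{(n-h)}b=X_{(n-h)}c\quad\text{implies}\quad Rb=Rc=0.
\end{equation}
Then $T_w$ is size controllable over $\mathfrak S$ at level $1/H$.
\end{corollary}

\subsection{Comparison with the Gaussian model}

Let $E_s(\gamma)$ be the span of $(t^s\cos t\gamma)_{t\le n}$ and $(t^s\sin t\gamma)_{t\le n}$. Let $\rho(\gamma)$ be the least $s\ge0$ with $E_s(\gamma)\not\subseteq\{Xb:Rb=0\}$. The sufficient condition of PP is
\begin{equation}\label{pp}
E_{\rho(\gamma)}(\gamma)\not\subseteq\B\quad\text{for all }\gamma\in[0,\pi].
\end{equation}
For nonzero $a\in\R^n$, let $\ord_\zeta a$ be the order of vanishing of $a(z)$ at $\zeta\in\mathbb C$. Put $\ord_\infty a=n-1-\deg a$.

\begin{definition}
A point $\zeta\in\mathbb C\cup\{\infty\}$ is \emph{critical} if there is a $v\in\mathcal E$ with $\ord_\zeta v<\ord_\zeta a$ for all nonzero $a\in\D(v)$.
\end{definition}

\begin{theorem}\label{crit}
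Under Assumptions 1 and 2 the following hold.
\begin{enumerate}
\item If no critical point lies on the unit circle, then $T_w$ is size controllable over $\mathfrak G$ at every level $\alpha>0$. Otherwise $\size_{\mathfrak G}(C)=1$ for all $C$.
\item If there is any critical point, then $\al=1$. If there is none, and if $q=1$ or $\B=\spn(X)$, then $\al\le1-1/n$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $f$ be the indicator of $\{1,\dots,n_1\}$, where $3\le n_1\le n-2$, and let $x$ be generic.

(i) Test the second coefficient in the design with rows $(f_t,f_tx_t)$. Then \eqref{pp} fails at $\gamma=0$. But $T$ is the statistic of the regression on the first $n_1$ observations, which is size controllable over $\mathfrak G$ by Example 3.2 of PP. So \eqref{pp} is not necessary.

(ii) Test both coefficients in the design with rows $(f_t,(1-f_t)x_t)$. No $E_0(\gamma)$ lies in $\spn(X)$, but $v=f$ makes $\zeta=1$ critical. So \eqref{pp} is no longer sufficient if $\B$ is replaced by $\spn(X)$.
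\end{example}

\begin{example}
Let $k=1$ and $X=(\lambda^t)_{t\le n}$ with real $\lambda\notin\{0,\pm1\}$. The only critical point is $\lambda$. Thus every level is available over $\mathfrak G$, while the size over $\mathfrak S_0$ is one for every critical value.
\end{example}

\subsection{Generic size control}

As in Theorem 3.9 of PP, write $X=(F,\tilde X)$, where $F$ is a fixed $n\times k_F$ matrix with $0\le k_F<k$. Correspondingly let $R=(0,\tilde R)$. Suppose that the columns of $F$ together with any $q$ standard basis vectors are linearly independent. By Lemma A.3 of PP, for Lebesgue almost every $\tilde X$ the matrix $X$ then has rank $k$ and $\B=\spn(X)$.

Call $F$ \emph{shift invariant} if $\spn(F)$ is the solution space of a difference equation
\begin{equation}\label{de}
c_0f_t+\dots+c_{k_F}f_{t+k_F}=0\quad(1\le t\le n-k_F),\qquad c_0c_{k_F}\ne0.
\end{equation}
This covers the empty matrix, an intercept, polynomial trends, seasonal dummies and cycles. In particular, it covers Examples 3.1--3.5 of PP.

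\begin{theorem}\label{gen}
In this setting, for almost every $\tilde X$ and for all weights satisfying Assumption 1, the following hold.
\begin{enumerate}
\item If $F$ is shift invariant, then
\[
\al=\frac1{n-k}.
\]
If moreover $k=k_F+1$, then $T_w$ is size controllable over $\mathfrak S$ at level $\alpha$ if and only if $\alpha\ge1/(n-k)$.
\item For arbitrary $F$ and $n>2k$, $T_w$ is size controllable over $\mathfrak S$ at level $1/(n-2k+1)$.
\end{enumerate}
\end{theorem}

In the situation of Part 1, a distribution-free $5\%$ critical value thus exists if $n-k\ge21$, and does not exist if $n-k\le19$. Changing the test does not lower the threshold.

\begin{proposition}\label{any}
Let $X_{(k)}$ and $X^{(k)}$ be nonsingular, as they are for almost every $\tilde X$ when $F$ is shift invariant. Let $\varphi:\R^n\to[0,1]$ be any test whose power under $N(0,\sigma^2I_n)$ errors tends to one as $\sigma\to0$, for almost every $\beta$. Then the size of $\varphi$ over $\mathfrak S_0$ is at least $1/(n-k)$.
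\end{proposition}

We do not have a general criterion for the single level $\alpha=\al$. It can be attainable, by Theorem \ref{gen}. It can also be unattainable on a set of designs of positive measure.

\begin{example}\label{bd}
Let $k=q=2$, $n\ge5$ and $\B=\spn(X)$. Suppose that $\Gamma=X_{(2)}^{-1}X^{(2)}$ exists and has a nonzero eigenvalue whose argument is an irrational multiple of $\pi$. Then $\size_{\mathfrak S_0}(C)>1/(n-2)$ for every $C$; see Appendix B.
\end{example}

\subsection{The magnitude of the critical values}

A distribution-free critical value could conceivably be so large that the test has little power. In the following benchmark it exceeds the Gaussian one by at most a constant factor.

\begin{theorem}\label{log}
Let $X=(e_+,x)$ with $x_1,\dots,x_n$ i.i.d.\ standard normal, and let $R=(0,1)$. Use the Bartlett weights $\mathcal W_{ts}=(1-|t-s|/M)_+$, where the integers $M=M_n\ge1$ satisfy $M\log^2n=o(n)$. For every $\alpha\in(0,1)$ there are constants $0<c_\alpha<K_\alpha<\infty$, depending only on $\alpha$, such that with probability tending to one the realized design satisfies
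\[
\size_{\mathfrak G}(c_\alpha\log n)>\alpha\qquad\text{and}\qquad\size_{\mathfrak S}(K_\alpha\log n)\le\alpha.
\]
\end{theorem}

The sizes are computed for fixed $x$, so the least favorable error law may depend on $x$. For white noise errors with variance $\sigma^2$ we have $E(\hat\Omega\mid x)\le\sigma^2AA'=O_P(1/n)$. The associated confidence interval then has length $O_P(\sqrt{\log n/n})$. The constant $K_\alpha$ from our proof is large, and we do not propose it for numerical use.

\appendix

\section{Appendix: Proofs for Sections 3.1 and 3.2}

For $a\in\R^n$ put $Q_a(y)=\sum_ta_t^2\hat u_t(y)^2$. For $v\in\mathcal E$ and $y\notin\B$ we have $Q_v(y)>0$, and we put $t_v(y)=(v'y)^2/Q_v(y)$. Let $\lambda_-$ and $\lambda_+$ be the smallest and largest eigenvalues of $\mathcal W$.

\begin{lemma}\label{red}
Outside $\B$ we have $\lambda_+^{-1}\max_{v\in\mathcal E}t_v\le T\le\lambda_-^{-1}\sum_{v\in\mathcal E}t_v$.
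\end{lemma}

\noindent\textbf{Proof:} We have $T(y)=\max_{b\ne0}(b'Ay)^2/b'\hat\Omega(y)b$. With $a=A'b$, the denominator lies between $\lambda_-Q_a(y)$ and $\lambda_+Q_a(y)$. This gives the lower bound.

Every vector in a subspace is a sum of elementary vectors whose nonzero coordinates have the same signs as its own (Rockafellar, 1969). Hence $a=\sum_{v\in\mathcal E}c_vv$ with $\sum_vc_v^2v_t^2\le a_t^2$ for all $t$. By Cauchy--Schwarz,
\[
(a'y)^2\le\sum_vt_v(y)\cdot\sum_vc_v^2Q_v(y)\le\sum_vt_v(y)\cdot Q_a(y).\qquad\blacksquare
\]

\begin{lemma}\label{feas}
A finite set $S$ is admissible if and only if, for every $C$, some sequence $u$ satisfies $T(u^{(s)})\ge C$ for all $s\in S$. In particular, subsets and translates of admissible sets are admissible.
\end{lemma}

\noindent\textbf{Proof:} A sequence $u$ acts linearly on polynomials by $z^{t-1}\mapsto u_t$. It sends $z^sa$ to $a'u^{(s)}$.

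Assume \eqref{adm} and fix $C>0$. By induction on $j$, starting from $u=0$, we construct $u$ with
\[
(v_i'u^{(s_i)})^2>\lambda_+C\,Q_{v_i}(u^{(s_i)})\qquad(i\le j).
\]
By \eqref{adm}, some sequence $\tilde u$ annihilates $\sum_{i\le j}z^{s_i}\D(v_i)$ but not $z^{s_j}v_j$. Add $\lambda\tilde u$ to the sequence from step $j-1$, and let $\lambda\to\infty$. The right-hand sides do not change. Each left-hand side is unchanged or tends to infinity, and the $j$-th tends to infinity. This completes the induction. A small perturbation preserves the strict inequalities and moves these windows off $\B$. Now apply Lemma \ref{red}.

Conversely, take sequences $u$ corresponding to $C\to\infty$. By Lemma \ref{red}, along a subsequence there are fixed $v_s\in\mathcal E$ with $t_{v_s}(u^{(s)})\to\infty$ for all $s\in S$. Let $\emptyset\ne S'\subseteq S$. Suppose that every $z^sv_s$, $s\in S'$, belongs to $\sum_{i\in S'}z^i\D(v_i)$. Then
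\[
\sum_{s\in S'}(v_s'u^{(s)})^2\le K\sum_{s\in S'}Q_{v_s}(u^{(s)})
\]
with $K$ independent of $u$, a contradiction. So some element of $S'$ can be placed last in \eqref{adm}. Start with $S'=S$, remove such an element, and repeat. $\blacksquare$

\medskip
The case $j=m$ of \eqref{adm} has the following consequence. If $\B=\spn(X)$ and $S\ne\emptyset$ is admissible, then there is a sequence $u$ with
\begin{equation}\label{sol}
u^{(s)}\in\spn(X)\ \text{ for all }s\in S,\qquad Au^{(s)}\ne0\ \text{ for some }s\in S.
\end{equation}

\begin{lemma}\label{cat}
Let $\varphi:\R^n\to[0,1]$ be Borel measurable, let $G\sim N(0,I_n)$, and let $u$ be a sequence. Suppose that, for $m$ values of $s\in\{0,\dots,N-1\}$ and both signs, $E\varphi(\pm u^{(s)}+\sigma G)\to1$ as $\sigma\to0$. Then $\sup_{\mathfrak S_0}E\varphi(\U)\ge m/(N+n)$.
\end{lemma}

\noindent\textbf{Proof:} Concatenate copies of $(u_1,\dots,u_{N+n-1})$ with independent symmetric signs. After each copy insert one zero with probability $1/2$. The result is a function of a finite, irreducible, aperiodic Markov chain, which we take to be stationary. Adding i.i.d.\ $N(0,\sigma^2)$ noise gives a law in $\mathfrak S_0$. The events that a copy starts at time $1-s$, for $0\le s<N$, are disjoint. Each has probability $1/(N+n-1/2)$, and on it $\U=\pm u^{(s)}+\sigma G$. Let $\sigma\to0$. $\blacksquare$

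\medskip
For $\varphi=\mathbf 1\{T\ge C\}$ with $C>0$, the hypothesis holds at every window with $T>C$, because $T$ is even and is continuous off $\B$.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}:} 1. The set $\{0,\dots,N-1\}$ has finitely many subsets. By Lemma \ref{feas} there is therefore a $C$ such that $\{s<N:T(u^{(s)})\ge C\}$ is admissible for every $u$. Thus every path of the error process satisfies
\[
\sum_{s<N}\mathbf 1\{T(u^{(s)})\ge C\}\le m_N.
\]
Take expectations. By stationarity, $NP(T\ge C)\le m_N$.

2. We may assume $C>0$. Lemmas \ref{feas} and \ref{cat} give $\size_{\mathfrak S_0}(C)\ge m_N/(N+n)\ge\al N/(N+n)$ for every $N$.

3. Singletons are admissible, since $v\in\spn(X)\perp\D(v)$. The windows at $0,n,2n,\dots$ are disjoint, so Lemma \ref{feas} gives $m_N\ge N/n$.

Now let $X_{(k)}$ be nonsingular. The windows at $s$ and $s+d$ share exactly $k$ entries. Starting from $u^{(s)}=v\in\mathcal E$, we can hence extend $u$ so that its windows at $s+d,s+2d,\dots$ lie in $\spn(X)$. This $u$ annihilates all $z^{s+id}\D(v)$, $i\ge0$, but not $z^sv$. So $\{0,d,\dots,ld\}$, enumerated downwards, is admissible for every $l$, and $m_N\ge N/d$. The case of $X^{(k)}$ is symmetric. $\blacksquare$

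\medskip
\noindent\textbf{Proof of Corollary \ref{overlap}:} By \eqref{ov} and \eqref{sol}, no pair at distance less than $H$ is admissible. So $m_H=1$. $\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{crit}:} 1. The functions
\[
\psi_v(z)=|v(z)|^2\Big/\sum_tv_t^2|(\Pi e_t)(z)|^2,\qquad v\in\mathcal E,
\]
are defined at all but finitely many points. They are bounded on the unit circle if and only if it contains no critical point.

Suppose they are bounded there by $K$. Integrating against the spectral measure gives $E(v'\U)^2\le K\,EQ_v$ under every law in $\mathfrak G$. The variable $Q_v/EQ_v$ is a convex combination of independent $\chi_1^2$ variables, so its Laplace transform at $\theta>0$ is at most $(1+2\theta)^{-1/2}$. With $\theta=1/(2\varepsilon)$ this gives $P(Q_v\le\varepsilon EQ_v)\le\sqrt{e\varepsilon}$. Hence
\[
P(t_v\ge C)\le\sqrt{e\varepsilon}+K/(C\varepsilon)\qquad\text{for all }\varepsilon>0,
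\]
and Lemma \ref{red} yields size control.

Suppose instead that $\psi_v(e^{\iota\omega_l})\to\infty$. Add a sufficiently small positive multiple of $I_n$ to the matrix $(\cos\omega_l(t-s))_{t,s}$. This gives laws in $\mathfrak G$ along which $EQ_v/E(v'\U)^2\to0$. Since $v'\U$ is Gaussian, $t_v\to\infty$ in probability, and hence so does $T$.

2. Let $v$ make $\zeta$ critical, and take all $v_j=v$. Enumerate any finite set upwards if $\zeta=\infty$, and downwards otherwise. Comparing degrees in the first case, and orders at $\zeta$ in the second, gives \eqref{adm}. So $m_N=N$.

Under the hypotheses of the last claim, $\D(v)=\D$ does not depend on $v$. Let $g$ be the greatest common divisor of $\D$, and let $p_1\in\D$ have maximal degree. A generic $p_2\in\D$ satisfies $\gcd(p_1,p_2)=g$. As no point is critical, every $v\in\mathcal E$ is divisible by $g$ and has $\deg v\le\deg p_1$. For $s<n$, B\'ezout's identity and division by $p_1/g$ give $z^sv=a_1p_1+a_2p_2$ with $\deg a_2<n$. Comparing degrees gives $\deg a_1<n$. So $z^sv\in\sum_{i<n}z^i\D$ for all $s<n$ and all $v$, and $m_n\le n-1$. $\blacksquare$

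\section{Appendix: Proofs for Section 3.3}

Every window that is forced into $\spn(X)$ imposes $d$ linear equations. All windows use the same coefficients, so counting equations does not by itself determine the rank. The next lemma supplies the rank we need.

\begin{lemma}\label{rank}
Let $k_0,d\ge1$ and $n_0=k_0+d$. Almost every $X_0\in\R^{n_0\times k_0}$ has the following property. Let the integers $0=s_0<\dots<s_m$ satisfy
\begin{equation}\label{pat}
-k_0<s_j-jd\le0\quad(j<m),\qquad s_m-md\le-k_0.
\end{equation}
If the windows of length $n_0$ of a sequence at $s_0,\dots,s_m$ all lie in $\spn(X_0)$, then they all vanish.
\end{lemma}

\noindent\textbf{Proof:} There are countably many patterns \eqref{pat}, so we may fix one. For standard Gaussian $X_0$ and $Z\in\R^{n_0\times d}$, the spaces $\spn(X_0)$ and $\spn(Z)^\perp$ have the same law. It thus suffices to treat $\spn(Z)^\perp$ for almost every $Z$.

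Put $\ell=s_m+n_0-md$. By \eqref{pat}, $1\le\ell\le d$. Take the $d$ equations $Z'u^{(s_j)}=0$ for each $j<m$, and the first $\ell$ of them for $j=m$. This is a square system in $u_1,\dots,u_{md+\ell}$. Its determinant is a polynomial in $Z$, and it suffices to show that this polynomial is nonzero.

Substitute $Z_{ti}=\lambda^{t^2}t^{i-1}$, and apply Laplace expansion along the $m+1$ groups of rows. The terms are indexed by partitions $(J_0,\dots,J_m)$ of the columns into sets of sizes $d,\dots,d,\ell$. A term vanishes unless $J_j\subseteq[s_j+1,s_j+n_0]$ for all $j$. In that case it is, up to sign, a product of nonzero Vandermonde determinants times $\lambda$ to the power
\[
\sum_j\sum_{t\in J_j}(t-s_j)^2=\text{const}-2\sum_js_j\sum_{t\in J_j}t.
\]
The $s_j$ increase strictly. By the rearrangement inequality, the exponent has a unique minimizer among all partitions, namely the partition into consecutive intervals in increasing order. That partition satisfies the inclusions, by \eqref{pat}. So the lowest power of $\lambda$ does not cancel. $\blacksquare$

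\medskip
\noindent\textbf{Proof of Theorem \ref{gen}:} Put $k_0=k-k_F$ and $n_0=n-k_F$.

1. By \eqref{de}, $F_{(k_F)}$ and $F^{(k_F)}$ are nonsingular. Hence $X_{(k)}$ and $X^{(k)}$ are nonsingular for almost every $\tilde X$, and $\al\ge1/d$ by Theorem \ref{main}.

Let $D:\R^n\to\R^{n_0}$ be the difference operator in \eqref{de}. It is onto, with kernel $\spn(F)$. So $X_0=D\tilde X$ has the property in Lemma \ref{rank} for almost every $\tilde X$. Suppose a pattern \eqref{pat} were admissible. Take $u$ from \eqref{sol} and apply the difference filter to it. The windows $Du^{(s_j)}$ of the filtered sequence lie in $\spn(X_0)$. They do not all vanish, because $AF=0$. This contradicts Lemma \ref{rank}. Hence no admissible set contains a translate of a pattern \eqref{pat}.

Let $\sigma_0<\dots<\sigma_l$ form an admissible subset of $\{0,\dots,N-1\}$, and put $a_j=\sigma_j-jd$. We claim that $a_j>\max_{i\le j}a_i-k_0$ for all $j$. Otherwise take the first $j$ at which this fails, and an $i<j$ attaining the maximum. Then $0,\sigma_{i+1}-\sigma_i,\dots,\sigma_j-\sigma_i$ satisfies \eqref{pat}, which is impossible. The claim gives $N-1\ge\sigma_l-\sigma_0\ge ld-k_0+1$. Therefore
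\[
m_N\le1+(N+k_0-2)/d.
\]
Letting $N\to\infty$ gives $\al\le1/d$. If $k_0=1$, the bound gives $m_d=1$, so the level $1/d$ is attained.

2. We verify \eqref{ov} for $1\le h\le n-2k$. Put $o=n-h\ge2k$. For each unit vector $(b,c)\in\R^{2k_0}$, the linear map $\tilde X\mapsto\tilde X^{(o)}b-\tilde X_{(o)}c$ is onto $\R^o$. Indeed, its $t$-th coordinate is $\tilde x_{t+h}b-\tilde x_tc$, where $\tilde x_t$ denotes row $t$, and these coordinates can be prescribed one after another. Consider the triples $(\tilde X,b,c)$ for which the image lies in $\spn(F^{(o)},F_{(o)})$. They form a smooth manifold of dimension at most
\[
nk_0+(2k_0-1)-(o-2k_F)<nk_0.
\]
Its projection onto the $\tilde X$ coordinates is a null set. Outside that set, the equation in \eqref{ov} forces all coefficients of $\tilde X$ to vanish. Apply Corollary \ref{overlap}. $\blacksquare$

\medskip
\noindent\textbf{Proof of Proposition \ref{any}:} Let $R\beta_0=r$ and $\Gamma=X_{(k)}^{-1}X^{(k)}$. For every $b$ there is a sequence with $u^{(jd)}=X\Gamma^jb$ for all $j\ge0$. As $\Gamma$ is nonsingular, we can choose $b$ so that the power condition holds at all the points $\beta_0\pm\Gamma^jb$. Apply Lemma \ref{cat} to $\varphi(X\beta_0+\cdot)$ with $N=md$, and let $m\to\infty$. $\blacksquare$

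\medskip
\noindent\textbf{Proof of the claim in Example \ref{bd}:} Fix $C>0$. For $b\ne0$ we have $T(y)\to\infty$ as $y\to Xb$ outside $\B$. The three equations $X^{(3)}\xi=X_{(3)}\eta$ have a nonzero solution, and then both $\xi$ and $\eta$ are nonzero. The directions of the vectors $\Gamma^j\eta$ are dense. So there are $j\ge1$ and $c\ne0$ with $\Gamma^j\eta=c(\xi+\varepsilon)$, where $\|\varepsilon\|$ is as small as we wish.

Place the windows $X\eta,X\Gamma\eta,\dots,X\Gamma^j\eta$ at distance $d$ from one another. Start the next round only $d-1$ steps after the last of them, with all windows multiplied by $c$. The first three entries of the new round are already fixed, and equal $c(X_{(3)}\eta+X^{(3)}\varepsilon)$. As $n\ge5$, this discrepancy affects only the first window of the round. Continue for $l$ rounds. If $\varepsilon$ is small enough, independently of $l$, then after a small perturbation all $l(j+1)$ windows have $T>C$. By Lemma \ref{cat} with $l\to\infty$, the size is at least $(j+1)/((j+1)d-1)>1/d$. $\blacksquare$

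\section{Appendix: Proofs for Section 3.4}

The first lemma controls the numerator of $T$ without any moment assumption. For $g\in\R^m$ put
\[
\kappa(g)=\max_I\max_\omega\frac1{|I|}\Big|\sum_{t\in I}g_te^{\iota\omega t}\Big|^2,
\]
where $I$ ranges over the subintervals of $\{1,\dots,m\}$. Then $\sqrt\kappa$ is a norm, and $\kappa(g)\le\|g\|^2$. Write $y^\circ$ for the vector $y$ minus its mean, and read $0/0$ as $0$.

\begin{lemma}\label{self}
If $V$ consists of $m$ consecutive terms of a strictly stationary process, then
\[
E\big[(g'V^\circ)^2/\|V^\circ\|^2\big]\le1536\,\kappa(g).
\]
\end{lemma}

\noindent\textbf{Proof:} We first prove a deterministic inequality. Given $\gamma=(\gamma_0,\dots,\gamma_{m-1})$ and $a_1,\dots,a_m$, put $b_s=\sum_{t\le s}\gamma_{s-t}a_t$ and $N_s=\sum_{t\le s}a_t^2$. Then
\begin{equation}\label{one}
\sum_{s=1}^mb_s^2/N_s\le32\,m\,\kappa(\gamma).
\end{equation}
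To see this, consider the intervals $I_j=\{s:4^j\le N_s<4^{j+1}\}$, $j\in\mathbb Z$. For $s\in I_j$ write $b_s=\sum_{l\ge0}b_{s,l}$, where $b_{s,l}$ collects the terms with $t\in I_{j-l}$. Only lags below $\Lambda=|I_{j-l}|+\dots+|I_j|$ enter $b_{s,l}$. Parseval's identity therefore gives $\sum_{s\in I_j}b_{s,l}^2\le\kappa(\gamma)\Lambda4^{j-l+1}$. Dividing by $4^j$ and summing over $j$,
\[
\sum_sb_{s,l}^2/N_s\le4^{1-l}(l+1)\,m\,\kappa(\gamma).
\]
Minkowski's inequality and $(\sum_l2^{1-l}\sqrt{l+1})^2\le32$ yield \eqref{one}.

Now $g'V^\circ=(g^\circ)'V$ and $\kappa(g^\circ)\le4\kappa(g)$. Fix a path $u$, and consider its windows of length $m$ at $0\le s<\ell=\lceil m/2\rceil$. They all contain $[\ell,m]$, which has at least $m/2$ points. Subtract a constant so that $u$ has mean zero on $[\ell,m]$. Then each of these windows $y$, with mean $\bar y$, satisfies $(m/2)\bar y^2\le\|y^\circ\|^2$. Hence $\|y\|^2\le3\|y^\circ\|^2$.

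Split each window into its parts with $t\le m$ and $t>m$, and use
\[
(b+\tilde b)^2/(N+\tilde N)\le b^2/N+\tilde b^2/\tilde N.
\]
Apply \eqref{one} to $a_t=u_{m+t}$, $\gamma_i=g^\circ_{m-i}$, and also to $a_t=u_{m+1-t}$, $\gamma_i=g^\circ_{i+1}$. It follows that the ratios $(g'y^\circ)^2/\|y^\circ\|^2$ of the $\ell$ windows sum to at most $192\,m\,\kappa(g^\circ)$. Take expectations and divide by $\ell$. $\blacksquare$

\medskip
The second lemma concerns only the regressor, and will control the denominator. Its proof reveals Gaussian multipliers in decreasing order of their coefficients. Cherapanamjeri and Nelson (2022) use this idea for randomized Hadamard transforms. We combine it with the transportation inequality of Talagrand (1996), in the following form. If $g$ has density $f$ with respect to a standard Gaussian law, then the coordinatewise conditional quantile transform $g^*$ of $g$ to that law satisfies $E\|g-g^*\|^2\le2E\log f(g)$.

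\begin{lemma}\label{sb}
Let $x_1,x_2,\dots$ be i.i.d.\ standard normal, let $1\le M\le n$, and let $\eta\in(0,1)$. There are $\delta>0$ and $K$, depending only on $\eta$, with the following property. Put $J=\lceil K\log n\rceil$ and $L=2JM$. With probability tending to one, for all $0\le p\le n$ and all $\xi\in\R^M$,
\[
\#\Big\{j\in[p,p+L):\Big|\sum_{i=1}^Mx_{j+i}\xi_i\Big|<\delta\|\xi\|\Big\}\le\eta L.
\]
\end{lemma}

\noindent\textbf{Proof: Step 1 (reduction).} Put $N=2M$, $\delta=\eta/16$ and $\phi(a)=\min\{1,(2-|a|/\delta)_+\}$. Let $\mathsf S$ be the cyclic shift on $\R^N$. For independent standard Gaussian vectors $G_1,\dots,G_J\in\R^N$ define
\[
\Phi(G,\xi)=\frac1{JN}\sum_{i=1}^J\sum_{j=0}^{N-1}\phi(G_i'\mathsf S^j\xi),\qquad
\Phi^*=\sup_{\xi\in\R^N,\ \|\xi\|=1}\Phi(G,\xi).
\]
Cut $[p,p+L)$ into $2J$ runs of length $M$. The even-numbered runs involve disjoint segments of $x$ of length $N$, and so do the odd-numbered ones. Padding $\xi$ with zeros, we see that the count in the lemma is at most $L$ times a sum of two variables distributed like $\Phi^*$. Changing one $G_i$ changes $\Phi^*$ by at most $1/J$. The bounded differences inequality (McDiarmid, 1989) gives $P(\Phi^*>E\Phi^*+\eta/4)\le e^{-J\eta^2/8}$, which is at most $n^{-2}$ for large $K$. By a union bound over $p$, it suffices to prove $E\Phi^*\le\eta/4$.

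Decompose $\R^N$ orthogonally into the $\mathsf S$-invariant Fourier subspaces of dimension one or two, indexed by $\omega=0,\dots,M$. A subscript $\omega$ denotes the component in such a subspace, and $G_\omega=(G_{i,\omega})_{i\le J}$. The $G_\omega$ are independent. The function $\phi$ is $\delta^{-1}$-Lipschitz, and different frequencies are orthogonal as functions of $j$. Hence, for any $G$ and $G^*$,
\begin{equation}\label{lip}
|\Phi(G,\xi)-\Phi(G^*,\xi)|^2\le\frac1{\delta^2J}\sum_\omega\|\xi_\omega\|^2\|G_\omega-G^*_\omega\|^2.
\end{equation}
In an orthonormal basis adapted to this decomposition, round the coordinates of every unit vector towards zero, to multiples of $n^{-2}$. Let $\xi=\xi(G)$ maximize $\Phi(G,\cdot)$ over the resulting finite set, breaking ties by a fixed rule. Then $E\Phi^*\le E\Phi(G,\xi)+N/(\delta n^2)$ and $0\le1-\|\xi\|^2\le2\sqrt N/n^2$.

\textbf{Step 2 (coupling).} Order the frequencies as $\omega_1,\dots,\omega_{M+1}$ so that $\sigma_l=\|\xi_{\omega_l}\|$ is nonincreasing. Put $\theta_l=(\omega_l,\xi_{\omega_l})$ and $g_l=G_{\omega_l}$. For large $n$, each $\theta_l$ takes at most $n^6$ values. Let $\mathcal F_l$ be generated by $\theta_1,g_1,\dots,\theta_l,g_l$, and let $\mathcal F_l^-$ be generated by $\mathcal F_{l-1}$ and $\theta_l$.

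For a fixed string $\vartheta$ of length $l$, with frequencies $\nu_1,\dots,\nu_l$, consider
\[
P\big((\theta_1,\dots,\theta_l)=\vartheta\mid G_{\nu_1},\dots,G_{\nu_l}\big).
\]
Let $Z_l$ be this quantity evaluated at the realized string, and put $Z_0=1$. Define $Z_l^-$ in the same way, with $G_{\nu_l}$ left out of the conditioning. By Bayes' formula, $Z_l/Z_l^-$ is the conditional density of $g_l$ given $\mathcal F_l^-$, relative to the standard Gaussian law. Likewise, $\pi_l=Z_l^-/Z_{l-1}$ is the conditional probability, given $\mathcal F_{l-1}$, of the realized value of $\theta_l$. So $E(1/\pi_l)\le n^6$. For the same reason $1/Z_l$ and $1/Z_l^-$ are integrable, and hence so are the logarithms below.

Apply Talagrand's inequality conditionally on $\mathcal F_l^-$. We obtain $\mathcal F_l$-measurable vectors $g_l^*$ that are standard Gaussian given $\mathcal F_l^-$. As $\sigma_l$ is $\mathcal F_l^-$-measurable,
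\[
E\sum_l\sigma_l^2\|g_l-g_l^*\|^2\le2E\sum_l\sigma_l^2\log\frac{Z_l}{Z_{l-1}}+2E\sum_l\sigma_l^2\log\frac1{\pi_l}.
\]
With $\sigma_{M+2}=0$, the first sum on the right equals $\sum_l(\sigma_l^2-\sigma_{l+1}^2)\log Z_l$, which is nonpositive. The second is at most $\log\sum_l\pi_l^{-1}$, whose mean is at most $8\log n$ by Jensen's inequality. Define $G^*$ by $G^*_{\omega_l}=g_l^*$. Then \eqref{lip} gives
\[
E\Phi(G,\xi)\le E\Phi(G^*,\xi)+4/(\delta\sqrt K).
\]

\textbf{Step 3 (conclusion).} Fix $i$ and $j$. The variable $W=(G_i^*)'\mathsf S^j\xi$ is a sum over $l$ of $\mathcal F_l$-measurable terms, the $l$-th being $N(0,\sigma_l^2)$ given $\mathcal F_l^-$. Successive conditioning gives $E\exp(\iota aW+a^2\|\xi\|^2/2)=1$ for all real $a$. So, with an independent standard normal $\zeta$, the variable $W+(1-\|\xi\|^2)^{1/2}\zeta$ is standard normal. Hence $E\phi(W)\le2\delta+o(1)$, uniformly in $i$ and $j$. Altogether $E\Phi^*\le\eta/8+4/(\delta\sqrt K)+o(1)$, which is at most $\eta/4$ for large $K$ and $n$. $\blacksquare$

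\medskip
\noindent\textbf{Proof of Theorem \ref{log}:} Below, $K$ denotes constants that depend only on $\alpha$. The $o(\cdot)$ terms are nonrandom and do not depend on the error law.

Put $v=x-\bar xe_+$, and set $v_t=0$ for $t\notin[1,n]$. For $1-M\le j<n$, call $\{j+1,\dots,j+M\}$ \emph{block $j$}. Put $Y_j(y)=\sum_{t=j+1}^{j+M}v_ty_t$, and define a seminorm by $|y|_*^2=M^{-1}\sum_jY_j(y)^2$. Exactly $M\mathcal W_{ts}$ blocks contain both $t$ and $s$. Therefore
\[
v'y=M^{-1}\sum_jY_j(y),\qquad T(y)=(v'y)^2/|\hat u(y)|_*^2\quad(y\notin\B).
\]
Take $\delta$ and $L$ from Lemma \ref{sb} with $\eta=\alpha/4$. Then $L\le KM\log n=o(n)$. Put $m=n-L-M$. For $0\le p<L$ let $I_p=[p+M,p+m]$, and let $\mathcal J_p$ index the blocks contained in $I_p$. Fewer than $L+4M$ blocks are not in $\mathcal J_p$. Define vectors $g_p$ and $h_p$, supported on $I_p$, by
\[
g_p'y=M^{-1}\sum_{j\in\mathcal J_p}Y_j(y),\qquad h_p'y=M^{-1}\sum_{j\in\mathcal J_p}Y_j(e_+)Y_j(y).
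\]

\textbf{Step 1 (the design).} With probability tending to one the following hold, where $\kappa$ is computed on $I_p$.
\begin{enumerate}
\item[(a)] The conclusion of Lemma \ref{sb} holds, and $|\bar x|\sqrt M\le\delta/2$.
\item[(b)] $\|v\|^2\ge n/2$ and $\sum_tv_t^4\le4n$.
\item[(c)] For all $p$: $\kappa(g_p)\le K\log n$, $\kappa(h_p-e_+)\le KM\log^2n$, and $h_p'e_+\ge n/2$.
\item[(d)] $\sum_{t,s}\mathcal W_{ts}v_tv_s\cos\omega(t-s)\le2n$ for all $\omega\in(2\pi/n)\mathbb Z$. In particular $|e_+|_*^2\le2n$.
\end{enumerate}
Only (c) and (d) need an argument. The vector $v$ is centered Gaussian with covariance $I_n-e_+e_+'/n$. Fix any family of at most $n^5$ complex vectors $a$ and matrices $H$. Gaussian tail bounds and the Hanson--Wright inequality (Rudelson and Vershynin, 2013) show that, with probability tending to one, all of them satisfy
\[
|a'v|^2\le K\|a\|^2\log n,\qquad|v'Hv-\tr H|\le K\|H\|_F\log n.
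\]
Here we used $|e_+'He_+/n|\le\|H\|_F$. By Bernstein's inequality for trigonometric polynomials, restricting $\omega$ in the definition of $\kappa$ to $8n$ equally spaced points costs at most a factor $4$.

Now $h_{p,t}=\sum_sW^p_{ts}v_tv_s$ and $g_{p,t}=W^p_{tt}v_t$, for nonrandom numbers $0\le W^p_{ts}\le\mathcal W_{ts}$. Moreover $W^p_{tt}=1$ at all but $2M$ points of $I_p$. For an interval $I\subseteq I_p$, the matrix $H$ of the quadratic form $\sum_{t\in I}h_{p,t}e^{\iota\omega t}$ has $\|H\|_F^2\le2M|I|$. Its trace differs from $\sum_{t\in I}e^{\iota\omega t}$ by at most $\sqrt{2M|I|}$. Since $M\log^2n=o(n)$, this proves (c). The matrices in (d) have trace $n$ and $\|H\|_F^2\le2Mn$, which proves (d).

Fix a design satisfying (a)--(d). We have $|v|_*^2\le M\sum_tv_t^4$ and $\hat u(y)=y^\circ-v\,(v'y)/\|v\|^2$. So (b) gives
\begin{equation}\label{res}
|\hat u(y)-y^\circ|_*\le4\sqrt{M/n}\,|v'y|.
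\end{equation}

\textbf{Step 2 (choice of $p$).} Fix a stationary error law. Let $\tilde y_p$ be $\U$ minus its mean over $I_p$. For $0\le j<m$, let $\xi_{p,j}\in\R^M$ be the restriction of $\tilde y_p$ to block $p+j$. By stationarity, the law of $(\xi_{p,j})_j$ does not depend on $p$. For any family $(\xi_j)_j$ define
\[
b_p\big((\xi_j)_j\big)=\sum_j\|\xi_j\|^2\,\mathbf 1\Big\{\Big|\sum_iv_{p+j+i}\xi_{j,i}\Big|<\frac\delta2\|\xi_j\|\Big\}\Big/\sum_j\|\xi_j\|^2.
\]
By (a), $\sum_{p<L}b_p\le\eta L$ for every fixed family. Hence $Eb_p((\xi_{p,j})_j)\le\eta$ for some nonrandom $p$. Fix this $p$ and drop it from the notation. Put $\varrho^2=\sum_{t\in I}\tilde y_t^2$. Every point of $I$ lies in $M$ of the blocks $p,\dots,p+m-1$, so $\sum_j\|\xi_j\|^2\ge M\varrho^2$. With probability at least $1-2\eta$ we have $b\le1/2$, and then
\begin{equation}\label{den}
|\tilde y|_*^2\ge\delta^2\varrho^2/8.
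\end{equation}
The vector $\tilde y$ has mean zero on $I$. Lemma \ref{self}, (c) and Markov's inequality show that, with probability at least $1-2\eta$,
\begin{equation}\label{num}
|g'\tilde y|\le K\sqrt{\log n}\,\varrho,\qquad|h'\tilde y|\le o(\sqrt n)\,\varrho.
\end{equation}

\textbf{Step 3 (upper bound).} Assume \eqref{den} and \eqref{num}; they hold jointly with probability at least $1-\alpha$. Write $y=\U^\circ=\tilde y+ce_+$. By Cauchy--Schwarz and (d), $|h'y|\le\sqrt{2n}\,|y|_*$. Since $c\,h'e_+=h'y-h'\tilde y$, we obtain
\[
\sqrt n\,|c|\le3|y|_*+o(1)\varrho.
\]
By \eqref{den}, $\delta\varrho/\sqrt8\le|y|_*+\sqrt{2n}\,|c|$. For large $n$ these two inequalities give $\varrho+\sqrt n\,|c|\le K|y|_*$. As $|g'e_+|^2\le n\kappa(g)$, it follows that $|g'y|\le K\sqrt{\log n}\,|y|_*$. For the remaining blocks, Cauchy--Schwarz gives
\[
|v'y-g'y|\le\sqrt{(L+4M)/M}\,|y|_*\le K\sqrt{\log n}\,|y|_*.
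\]
Thus $|v'\U|=|v'y|\le K\sqrt{\log n}\,|y|_*$. By \eqref{res}, $|\hat u(\U)|_*\ge(1-o(1))|y|_*$. Therefore $T(\U)<K_\alpha\log n$ for a suitable $K_\alpha$.

\textbf{Step 4 (lower bound).} At the frequencies $\omega=2\pi l/n$ with $1\le l<n/2$, the variables $n^{-1}|\sum_tv_te^{\iota\omega t}|^2$ are i.i.d.\ standard exponential. With probability tending to one, their maximum lies between $\frac12\log n$ and $2\log n$. Let $\omega$ be the maximizer, and let $\U$ be centered Gaussian with covariances $\cos\omega(t-s)$. Then $\U=\U^\circ$ and $\frac12n\log n\le E(v'\U)^2\le2n\log n$. By (d) and \eqref{res},
\[
E|\hat u(\U)|_*^2\le4n+64M\log n\le5n.
\]
Adding independent Gaussian white noise of sufficiently small variance gives a law in $\mathfrak G$ with $E(v'\U)^2\ge\frac12n\log n$ and $E|\hat u(\U)|_*^2\le6n$. Under this law, for every $a>0$,
\[
P(T<c_\alpha\log n)\le P(\chi_1^2<a)+12c_\alpha/a.
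\]
Choosing first $a$ and then $c_\alpha$ small makes this less than $1-\alpha$. $\blacksquare$

\end{document}
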